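\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lev}{\mathcal L}

\begin{document}
\title{Nakano positivity without cones, and sprays over $1$-convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:Z\to X$ be a holomorphic submersion onto a $1$-convex manifold with exceptional set $S$. Prezelj constructed Nakano positive metrics with poles along $\pi^{-1}(S)$ on conic neighbourhoods of relatively compact pieces of a holomorphic section. We construct them on a full neighbourhood of the whole section, the same for all vector bundles. We also prove, for singular $X$ as well, that every holomorphic section is the core of a spray which fixes $S$ and is dominating on all of $X\setminus S$. Thus Stopar's Condition~$\mathcal E$ always holds. We deduce the Oka principle with approximation and interpolation over reduced $1$-convex spaces.
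\end{abstract}
\maketitle

\section{Introduction}

Complex spaces are reduced, second countable and finite dimensional. Throughout, $X$ is a $1$-convex space with exceptional set $S$, and $\pi:Z\to X$ is a holomorphic submersion, that is, locally a projection $U\times\B^d\to U$, where $\B^d\subset \C^d$ is the unit ball. We write $Z_A=\pi^{-1}(A)$, and $VT$ for the vertical tangent bundle.

Let $a$ be a holomorphic section. An \emph{adapted chart} is a product chart $(x,w)\in U\times\B^d$ in which $a(U)=\{w=0\}$. A section or family of sections $s$ \emph{agrees with $a$ to order $r\ge1$ along $S$} if it equals $a$ over $S$ and the components of $w\circ s$ lie in the ideal generated by $\cJ_S^r$. A \emph{spray with core $a$} is a holomorphic map $s$ over $X$, from a neighbourhood of the zero section of a vector bundle on $X$ to $Z$, with $s(0_x)=a(x)$. It is \emph{dominating at $x$} if its fibre derivative at $0_x$ maps onto $VT_{a(x)}$.

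\subsection*{Previous results}
Let $X$ be a manifold and $U\Subset X$ a sublevel set of a plurisubharmonic exhaustion, with $S\subset U$. The main theorems of Prezelj \cite{P2} are the following.
\begin{enumerate}
\item Every holomorphic vector bundle $E\to Z$ has a metric with polynomial poles on $Z_S$ which is Nakano positive on a neighbourhood of $a(U\setminus S)$ that is \emph{conic} along $a(S)$, of the shape $|w|<\operatorname{dist}(x,S)^k$.
\item If $g\in\cO(X)$ vanishes on $S$, a Stein neighbourhood of $a(U\setminus\{g=0\})$, conic along $a(\{g=0\})$, carries vertical vector fields that vanish to high order along $a(\{g=0\})$ and span $VT$ near a given compact part of $a(U\setminus\{g=0\})$. Their flows give a spray.
\end{enumerate}
The sequel \cite{P3} treats $(p,q)$-forms for smooth $S$, again on cones.

The purpose of (1) and (2) was to repair, for manifolds, the construction of sprays in the relative Oka principle of \cite{P1}. Stopar \cite{St} had isolated the missing statement as \emph{Condition $\mathcal E$}: every holomorphic section near $S$ is the core of a spray on a trivial bundle near $S$ which fixes $S$ and is dominating off $S$. He proved it when $Z$ has a dominating fibre spray, and expected it to hold always. Forstneri\v c and L\'arusson \cite[\S2]{FL}, following Kusakabe, report that a further tool in \cite{P1} is unjustified. They therefore verify the condition directly for the maps they need, as do Kusakabe and Matsumura \cite{KM}.

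There is also a problem of this kind in \cite{P2}. The proof of its Proposition~2.1 uses that $\cJ_S^k$ is globally generated near $S$ for large $k$. On the minimal resolution of a $D_4$ singularity, the central curve $S_0$ has $S\cdot S_0=-2+3=1$. So $\cJ_S^k|_{S_0}$ has degree $-k$, and generation fails for every $k\geq 1$. We use no result of \cite{P1,P2,P3}.

\subsection*{New results}
The first theorem removes the cone from (1).

\begin{thm}\label{A}
Let $X$ be a connected noncompact $1$-convex manifold. Let $T\subset Z$ be a closed set such that $\pi|_T$ is proper and each $T\cap Z_x$ has a neighbourhood in $Z_x$ with a smooth strictly plurisubharmonic function. For example, $T$ may be the image of a continuous section.

There are an open set $V\supset T$ and a holomorphic map $f:X\to\C^{n+1}$ with $f^{-1}(0)=S$ that have the following property. For every holomorphic vector bundle $E\to Z$ and every Hermitian form $\omega$ on $Z$, there are $m\in\mathbb N$ and a smooth Hermitian metric $h_1$ on $E$ such that $h=|f\circ\pi|^{-2m}h_1$ satisfies
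\[
 i\Theta(E,h)\ \ge_{\rm Nak}\ \omega\otimes\Id_E\qquad\text{on }V\setminus Z_S .
\]
Moreover, $|f\circ\pi|^4\,\Theta(E,h)$ extends smoothly to $Z$.
\end{thm}

The poles are polynomial by the \L ojasiewicz inequality. Thus $V$ is a full neighbourhood, it lies over all of $X$, and it does not depend on $E$.

The other results rest on a neighbourhood theorem. Call a line bundle $L\to X$ \emph{positive near $S$} if it has a smooth metric whose local weights are strictly plurisubharmonic near $S$. Let $\tau\in H^0(X,L)$ have nowhere dense zero set $H$. The substitution $w=\tau(x)^ku$ in adapted charts defines a submersion $Z^{(k)}\to X$, a section $b=\{u=0\}$, and a map $F:Z^{(k)}\to Z$ which is biholomorphic over $X\setminus H$ and satisfies $F\circ b=a$ (see \S\ref{sB}).

\begin{thm}\label{B}
Let $a$ be a holomorphic section and let $L$ be positive near $S$. There is $k_0$, independent of $\tau$, such that for $k\ge k_0$ the set $b(X)$ has a basis of $1$-convex open neighbourhoods in $Z^{(k)}$ with exceptional set $b(S)$.
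\end{thm}

Given a function $\gamma\geq0$ on $X$, say that $\Omega\subset Z$ \emph{contains a $\gamma$-cone} if each point of $a(X)$ has an adapted chart in which $\Omega\supset\{|w|<\varepsilon\gamma(x)\}$ for some $\varepsilon>0$.

\begin{cor}\label{C}
Let $a$ be a holomorphic section and $r\ge1$.

\noindent{\rm(a)} In the setting of Theorem~\ref{B}, some open set $\Omega\subset Z_{X\setminus H}$ containing a $|\tau|^k$-cone carries finitely many vertical holomorphic vector fields which are bounded over compact subsets of $X$, vanish to order $r$ on $a(S\setminus H)$, and span $VT$ on $\Omega\setminus a(S)$.

\noindent{\rm(b)} Let $X$ be any $1$-convex space, and let $g\in\cO(X)$ vanish on $S$ and have nowhere dense zero set. For some $N$ there is a Stein open set $\Omega\subset Z_{\{g\neq0\}}$, containing a $|g|^N$-cone and independent of $r$, with finitely many vertical holomorphic vector fields which span $VT$ at every point of $\Omega$ and are $O(|g|^r)$ over compact subsets of $X$.
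\end{cor}

Part (b) extends (2) to all of $X$ and to singular spaces. In (a), the neighbourhood is not pinched at all along $a(S\setminus H)$. For sprays, no auxiliary hypersurface is needed.

\begin{thm}\label{D}
Let $X$ be any $1$-convex space and $a:X\to Z$ a holomorphic section.

\noindent{\rm(a)} For every $r\ge1$ there is a spray with core $a$ on a trivial bundle $X\times\C^m$ which agrees with $a$ to order $r$ along $S$ and is dominating at every point of $X\setminus S$.

\noindent{\rm(b)} If $L$ is positive near $S$, then for some $l,m\ge 1$ there is a spray with core $a$ on $(L^{-l})^{\oplus m}$ which is dominating at every point of $X$, including the points of $S$.
\end{thm}

Since $S$ has a basis of $1$-convex neighbourhoods, (a) shows that \emph{Condition $\mathcal E$ always holds}. Hence Stopar's theorems on Mergelyan approximation, on the Oka principle up to the boundary and on proper maps \cite[\S3]{St} hold without that hypothesis.

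Part (b) makes no assumption on $Z$. For the diagonal section of $X\times X\to X$, dominating sprays were constructed in \cite{FL} for projective manifolds, and in \cite{KM} for weakly pseudoconvex manifolds with a positive line bundle.

Say that $\pi$ has the \emph{Oka property over} an open set $X^\circ\subset X$ if the following holds for every Stein open $G\subset X^\circ$ and every $m\geq0$. Suppose a continuous section of $Z_G\times\C^m\to G\times\C^m$ is holomorphic near a compact holomorphically convex set $K_0$ and on a closed analytic subset. Then it is homotopic to a holomorphic section through sections which are fixed on that subset, holomorphic near $K_0$, and arbitrarily close to it on $K_0$.

By Forstneri\v c \cite{F1} (see also \cite[Theorems 5.4.4 and 6.2.2]{F2}), this holds if $Z_{X^\circ}\to X^\circ$ is a stratified fibre bundle with Oka fibres or a stratified subelliptic submersion.

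\begin{thm}\label{E}
Let $X$ be any $1$-convex space, $K\supset S$ a compact $\cO(X)$-convex set, $X'\subset X$ a closed analytic subset, and $r\ge1$. Assume that $\pi$ has the Oka property over $X\setminus K$. Let $a$ be a continuous section which is holomorphic near $K$ and whose restriction to $X'$ is holomorphic.

Then there is a homotopy of sections $a_\theta$, $0\le\theta\le1$, from $a_0=a$ to a holomorphic section $a_1$. All $a_\theta$ are holomorphic on a fixed neighbourhood of $K$, are as close to $a$ on $K$ as desired, equal $a$ on $X'$, and agree with $a$ to order $r$ along $S$.
\end{thm}

For bundles with Lie structure groups, results of this type are due to Henkin--Leiterer \cite{HL} and Leiterer--V\^aj\^aitu \cite{LV}. For Oka fibre bundles over manifolds, see \cite{St}, where Condition~$\mathcal E$ is assumed. An extension of the method of \cite{KM} to maps from weakly pseudoconvex manifolds is announced there. We do not treat families of sections with parameters.

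Section~\ref{sharp} shows that the pole set in Theorem~\ref{A} cannot be reduced, and that the hypersurfaces in Corollary~\ref{C} cannot be replaced by $S$.

\section{Classical facts}

Smooth and strictly plurisubharmonic (psh) functions on a complex space are, locally, restrictions of such functions under an embedding in some $\C^n$. Let $p:X\to Y$ be the Remmert reduction. Thus $Y$ is Stein, $p$ is proper, $p_*\cO_X=\cO_Y$, the set $P=p(S)$ is finite, and $p:X\setminus S\to Y\setminus P$ is biholomorphic. We identify $\cO(X)$ with $\cO(Y)$.

\smallskip
\noindent\textbf{(F1)} Let $\mathcal F$ be a vector bundle on $X$.
\begin{itemize}
\item[(i)] For every $r$, finitely many global sections of $\cJ_S^r\mathcal F$ generate $\mathcal F$ on $X\setminus S$.
\item[(ii)] If $L$ is positive near $S$, then for large $l$ finitely many global sections generate $\mathcal F\otimes L^l$ on $X$.
\end{itemize}
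For (i), apply Cartan's Theorem A to the coherent sheaf $p_*(\cJ_S^r\mathcal F)$, with the usual induction on dimension. In (ii), $L$ is ample on the fibres of $p$ \cite{G}, hence $p$-ample. So $p^*p_*(\mathcal F\otimes L^l)\to\mathcal F\otimes L^l$ is onto for large $l$ by the Grauert--Remmert theorem \cite[Ch.~IV]{BS}. Now use Cartan's Theorem A at $P$, and (i) elsewhere.

\smallskip
\noindent\textbf{(F2)} A space with a smooth exhaustion that is strictly psh outside a compact set is $1$-convex \cite{N1}. The image of a Stein space under a finite surjective holomorphic map is Stein \cite{N2}. A closed Stein subspace of a complex space has a basis of Stein open neighbourhoods \cite{Siu}.

\smallskip
\noindent\textbf{(F3)} (Hironaka's Chow lemma \cite{H}, in the form used in \cite{CM}.) If $S$ is nowhere dense, there is a coherent ideal $\mathcal I\subset\cO_Y$ with zero set $P$ whose blow-up $X^*\to Y$ factors as $p\circ\mu$ with $\mu:X^*\to X$ holomorphic.

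\smallskip
In (F3), the space $X^*$ is $1$-convex, and $\mu$ is proper and biholomorphic over $X\setminus S$. Choose global generators $f=(f_0,\dots,f_n)$ of $\mathcal I$ and a smooth strictly psh exhaustion $\rho$ of $Y$. Then $X^*$ is the closure in $Y\times\PP^n$ of the graph of $[f]:Y\setminus P\to\PP^n$.

Let $L_*=\cO(1)|_{X^*}$, with the Fubini--Study metric multiplied by $e^{-\rho}$. Its weights $\log(1+|\zeta|^2)+\rho$ in affine coordinates $\zeta$ are strictly psh, so $L_*$ is positive. The vector $f$ defines a section $\sigma$ of $L_*^{-1}$ whose zero set is $\mu^{-1}(S)$.

\section{Proof of Theorem \ref{A}}

\emph{Step 1: a weight on the base.} This step follows the idea of Col\c toiu and Mihalache \cite{CM}. Pull $f$ and $\rho$ back to $X$, put $\psi=\log|f|^2+\rho$, and fix a Hermitian form $\omega_X$ on $X$.

On $X^*\setminus\mu^{-1}(S)$ we have $\mu^*\ddb\psi=\ddb(\log(1+|\zeta|^2)+\rho)$. In a local embedding of $X^*$ at any point, this potential extends to a smooth strictly psh function, and $\mu$ extends holomorphically. So the right side locally dominates a positive multiple of $\mu^*\omega_X$. Since $\mu$ is proper, for every compact $K\subset X$ there is $c_K>0$ with
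\begin{equation}\label{lower}
 \ddb\psi\ge c_K\,\omega_X\qquad\text{on }K\setminus S .
\end{equation}

Let $C$ be any positive continuous function on $X$. Choose $c$ with $S\subset\{\rho<c\}$. By \eqref{lower}, $m\,\ddb\psi\ge C\omega_X$ on $\{\rho\le c\}\setminus S$ for large $m$. If $\kappa$ is smooth, convex and increases fast enough, then $\ddb\kappa(\rho)\ge C\omega_X$ on $\{\rho\ge c\}$. Both forms are nonnegative on $X\setminus S$, so
\begin{equation}\label{base}
 \ddb\bigl(m\psi+\kappa(\rho)\bigr)\ge C\omega_X\qquad\text{on }X\setminus S .
\end{equation}

\emph{Step 2: the neighbourhood.} For $x\in X$, cut off the given strictly psh function outside a neighbourhood of $T\cap Z_x$, and extend it to a smooth function $q_x$ on $Z$. As $\pi|_T$ is proper, $x$ has a neighbourhood $U_x$ such that $\ddb q_x$ is positive definite on $VT$ at all points of $T\cap Z_{U_x}$.

Take a partition of unity $\{\chi_i\}$ on $X$ with $\operatorname{supp}\chi_i\subset U_{x_i}$, and put $q=\sum(\chi_i\circ\pi)q_{x_i}$. The factors $\chi_i\circ\pi$ are constant on fibres, so $\ddb q|_{VT}>0$ along $T$. Choose an open $V\supset T$ such that $\pi|_{\overline V}$ is proper and $\ddb q|_{VT}>0$ along $\overline V$.

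\emph{Step 3: the metric.} Given $E$ and $\omega$, take any smooth metric $h_0$ on $E$, and a Hermitian form $\omega'$ on $Z$ so large that
\[
 i\Theta(E,h_0)+\omega'\otimes\Id_E\ge_{\rm Nak}\omega\otimes\Id_E .
\]
Since $\pi|_{\overline V}$ is proper, there is a smooth $\lambda>0$ on $X$ such that $\eta=\ddb((\lambda\circ\pi)q)-\omega'$ is positive definite on $VT$ along $\overline V$.

The form $\pi^*\omega_X$ is nonnegative, with kernel $VT$. Over a compact subset of $X$, the unit tangent vectors at points of $\overline V$ on which $\eta\le0$ form a compact set disjoint from $VT$. Hence $\eta+\pi^*(C\omega_X)>0$ on $\overline V$ for some continuous $C>0$ on $X$.

With $m$ and $\kappa$ as in \eqref{base}, put
\[
 \Phi=(\lambda\circ\pi)q+\bigl(m\psi+\kappa(\rho)\bigr)\circ\pi,\qquad h=e^{-\Phi}h_0 .
\]
Then $\ddb\Phi\ge\omega'$ on $V\setminus Z_S$. Since $i\Theta(E,h)=i\Theta(E,h_0)+\ddb\Phi\otimes\Id_E$, the required inequality follows. The metric $h_1=|f\circ\pi|^{2m}h$ is smooth on $Z$. The last assertion holds because $|f|^4\,\ddb\log|f|^2$ is smooth. \qed

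\section{Proofs of Theorem \ref{B} and Corollary \ref{C}}\label{sB}

The modification $Z^{(k)}$ twists the normal bundle of the section by $L^{-k}$ and so makes it negative along $S$. We then argue as in Grauert's criterion for exceptional sets \cite{G}. For the passage to $1$-convex neighbourhoods, compare \cite{Co}.

\subsection*{The space $Z^{(k)}$}
To an adapted chart over $U$ and a frame of $L|_U$, in which $\tau$ is a function, associate the set
\[
 \{(x,u)\in U\times\C^d:|\tau(x)^ku|<1\},\qquad F(x,u)=(x,\tau(x)^ku).
\]
Over $U\setminus H$, identify this set with its image in $Z$.

For a second chart and frame we have $\tilde w=A(x,w)w$ and $\tilde\tau=\ell\tau$ near a given point of $a(X)$, with $A$ an invertible holomorphic matrix and $\ell$ a unit. The transition is then $\tilde u=\ell(x)^{-k}A(x,\tau^ku)u$, which extends holomorphically over $H$. The cocycle identities persist because $H$ is nowhere dense.

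These charts and $Z_{X\setminus H}$ therefore glue to a space $Z^{(k)}$, with a submersion to $X$, a section $b=\{u=0\}$ and a holomorphic map $F$ to $Z$. It is Hausdorff, since two distinct points with the same $F$-image lie in one chart.

\subsection*{Proof of Theorem \ref{B}}
Cover $a(S)$ by finitely many adapted charts $(x,w_i)$ over sets $U_i$. Choose smooth $\chi_i\ge0$ with compact support in $U_i$ and $\sum\chi_i=1$ near $S$. Near $a(S)$ put
\begin{equation}\label{q}
 q=\sum\chi_i(x)|w_i|^2 .
\end{equation}

\emph{Step 1: a Levi form estimate.} Let $q_k=(q\circ F)/|\tau|_L^{2k}$. Fix $x_0\in S$, an adapted chart $(x,w)$, and a frame of $L$ of squared length $e^{-\varphi}$. Write $w_i=A_i(x,w)w$ for those $i$ with $x_0\in\operatorname{supp}\chi_i$. Then
\[
 q_k=e^{k\varphi(x)}\sum\chi_i(x)\,|A_i(x,\tau(x)^ku)\,u|^2 .
\]
So $q_k$ extends to a smooth function near $b(S)$, which vanishes exactly on $b(X)$.

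Embed a neighbourhood of $x_0$ in $\C^n$. Extend $\chi_i$ smoothly, $A_i$ and $\tau$ holomorphically, and $\varphi$ as a strictly psh function. The formula above extends $q_k$, and
\[
 q_k=Q+R,\qquad Q=e^{k\varphi(x)}\,u^*\mathsf h(x)u,\qquad
 \mathsf h(x)=\sum\chi_i(x)A_i(x,0)^*A_i(x,0).
\]
Here $\mathsf h$ is positive definite near $x_0$ and independent of $k$ and $\tau$. The remainder $R$ is smooth and vanishes to third order along $\{u=0\}$.

Let $\Lev$ denote the Levi form. For $(\xi,\eta)\in\C^n\times\C^d$ put $\eta'=\eta+k(\partial_\xi\varphi)u$. Differentiation gives
\begin{align*}
 e^{-k\varphi}\Lev Q(\xi,\eta)
 &=k\,\Lev\varphi(\xi)\,u^*\mathsf hu+\eta'^*\mathsf h\eta'
   +2\operatorname{Re}\bigl(\eta'^*(\partial_\xi\mathsf h)u\bigr)
   +u^*(\partial_\xi\bar\partial_{\xi}\mathsf h)u\\
 &\ge (ck-C)|u|^2|\xi|^2+c|\eta'|^2 .
\end{align*}
The constants $c,C>0$ are uniform near $x_0$ and independent of $k$ and $\tau$. By compactness of $S$, there is one $k_0$ with $ck_0>C$ in finitely many such neighbourhoods covering $S$.

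Fix $k\ge k_0$. Since $|\eta|\le|\eta'|+O(|u||\xi|)$, we get $\Lev Q\ge 2c'(|u|^2|\xi|^2+|\eta|^2)$ for some $c'>0$. On the other hand,
\[
 \Lev R(\xi,\eta)=O\bigl(|u|^3|\xi|^2+|u|^2|\xi||\eta|+|u||\eta|^2\bigr)
 =O(|u|)\bigl(|u|^2|\xi|^2+|\eta|^2\bigr).
\]
Hence, for small $|u|$,
\begin{equation}\label{levi}
 \Lev q_k(\xi,\eta)\ge c'\bigl(|u|^2|\xi|^2+|\eta|^2\bigr).
\end{equation}

\emph{Step 2: $b(S)$ is exceptional.} Near each point of $P$ take a local embedding $z$ of $Y$ centred at that point, and put $\rho_0=|z\circ p|^2$ near $S$. This function vanishes exactly on $S$. It has psh local extensions, and strictly psh ones at points outside $S$.

Put $\Lambda=q_k+\rho_0(x)$. On a neighbourhood of $b(S)$, this function is nonnegative and vanishes exactly on $b(S)$. By \eqref{levi} it is strictly psh off $b(S)$: where $u\neq0$, already $q_k$ is strictly psh, and where $u=0$ and $x\notin S$, the term $\rho_0$ supplies the $\xi$-directions.

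Take a relatively compact neighbourhood $O$ of $b(S)$ in this set and $0<\varepsilon<\inf_{\partial O}\Lambda$. The set $D=O\cap\{\Lambda<\varepsilon\}$ has the exhaustion $-\log(\varepsilon-\Lambda)$, so it is $1$-convex by (F2). By the maximum principle, every compact irreducible analytic subset of $D$ of positive dimension lies in $b(S)$. So $b(S)$ is the exceptional set of $D$.

\emph{Step 3: neighbourhoods of $b(X)$.} Glue the Remmert reduction of $D$ to $Z^{(k)}\setminus b(S)$. This gives a proper holomorphic map $\nu:Z^{(k)}\to Z'$ which contracts each connected component of $b(S)$ to a point and is biholomorphic elsewhere.

The set $Y'=\nu(b(X))$ is closed and analytic in $Z'$. The map $\nu\circ b$ is constant on the fibres of $p$, so it induces a finite holomorphic surjection $Y\to Y'$. By (F2), $Y'$ is Stein and has a basis of Stein neighbourhoods. Their preimages under $\nu$ are $1$-convex with exceptional set $b(S)$. They form a neighbourhood basis of $b(X)$, because every open set containing $b(X)$ is $\nu$-saturated. \qed

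\subsection*{Proof of Corollary \ref{C}}
(a) Take neighbourhoods $W'\subset W$ of $b(X)$ as in Theorem~\ref{B}, such that $\overline{W'}\subset W$ and $\overline{W'}$ is proper over $X$. By (F1)(i) on $W$, finitely many vertical fields vanish to order $r$ on $b(S)$ and span the vertical bundle elsewhere. Push them forward to $\Omega=F(W'|_{X\setminus H})$.

They are bounded over compact sets, by properness and because $F$ is holomorphic on $W$. Locally over $X$, the set $W'$ contains $\{|u|<\varepsilon\}$, so $\Omega$ contains a $|\tau|^k$-cone.

(b) Here $S$ is nowhere dense, so (F3) applies. By the Nullstellensatz, $g^e\in\mathcal I$ for some $e\geq 1$. Then $\tau=\mu^*g^e/\sigma$ is a holomorphic section of $L_*$. Its zero set lies in the nowhere dense set $\{\mu^*g=0\}$.

Apply the construction in (a) to $\mu^*Z\to X^*$, with fields vanishing to order one, and put $\Omega=W'\cap\{g\ne0\}$. Over $\{g\ne0\}$ both $\mu$ and $F$ are biholomorphic, so $\Omega$ is an open subset of $Z$. It is Stein, being the complement of $\{g=0\}$ in the Remmert reduction of $W'$. It contains a $|g|^{ek}$-cone, because $|\tau|=|g|^e/|\sigma|$ and $|\sigma|$ is bounded over compact subsets of $X$. The fields span $VT$ on $\Omega$. Multiply them by $g^r$. \qed

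\smallskip
All these fields are holomorphic on $W$. So, over a compact subset of $X$, their flows starting in a smaller cone stay in $\Omega$ for a uniform time.

\section{Proof of Theorem \ref{D}}

\subsection*{Part (b)}
We iterate Theorem~\ref{B}, in the spirit of Gromov's composed sprays \cite{Gr}.

First note that if $\varpi:W\to X$ is a submersion with a section $b$, then $\varpi^*L$ is positive near $b(S)$. Indeed, let $q$ be the function \eqref{q} for $(W,b)$. At points of $b(S)$, the ambient extensions of the weights $\varphi+q$ used in \S\ref{sB} have Levi form $\Lev\varphi(\xi)+\eta^*\mathsf h\eta$, which is positive definite.

By (F1)(ii), some power of $L$ has sections $\tau_1,\dots,\tau_n$ without common zeros. In their span, the sections vanishing on a given irreducible component of $X$ form a proper subspace, and there are only countably many components. After a generic change of basis, each $\tau_j$ therefore has nowhere dense zero set.

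For $j=0,\dots,n$ we construct a submersion $\pi_j:W_j\to X$, a section $b_j$ and a holomorphic map $F_j:W_j\to Z$ over $X$ such that:
\begin{itemize}
\item $W_j$ is $1$-convex with exceptional set $b_j(S)$, and $F_j\circ b_j=a$;
\item the vertical differential of $F_j$ at $b_j(x)$ is onto whenever $\tau_i(x)\ne0$ for some $i\le j$.
\end{itemize}
Start with $W_0=X$ and $F_0=a$. Given $W_j$, consider the submersion $W_j\times_XZ\to W_j$ with the section $y\mapsto(y,F_j(y))$. By the first remark, Theorem~\ref{B} applies to it with the section $\pi_j^*\tau_{j+1}$, whose zero set is nowhere dense because $\pi_j$ is open.

We obtain a $1$-convex space $W_{j+1}$, a submersion $W_{j+1}\to W_j$ with a section $b'$, and a map $F:W_{j+1}\to W_j\times_XZ$. The exceptional set of $W_{j+1}$ is $b'(b_j(S))$. Let $\pi_{j+1}$ be the composed projection, $b_{j+1}=b'\circ b_j$ and $F_{j+1}=\mathrm{pr}_2\circ F$.

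Since $F_{j+1}\circ b'=F_j$, surjectivity of the vertical differential is preserved where it already held. If $\tau_{j+1}(x)\ne0$, then $F$ is locally biholomorphic at $b_{j+1}(x)$, and $\mathrm{pr}_2:(W_j)_x\times Z_x\to Z_x$ is a submersion. This completes the induction.

The vertical differential of $F_n$ is now onto along all of $b_n(X)$. By (F1)(ii) on $W_n$, for large $l$ there are sections $\xi_1,\dots,\xi_m$ generating $VT(W_n)\otimes\pi_n^*L^l$. For $v=(v_1,\dots,v_m)\in(L_x^{-l})^{\oplus m}$, each $v_i\xi_i$ is a holomorphic vector field on the manifold $(W_n)_x$. Writing $\exp$ for the time-one flow, put
\[
 s(v)=F_n\bigl(\exp(v_1\xi_1)\circ\dots\circ\exp(v_m\xi_m)(b_n(x))\bigr).
\]
This map is defined and holomorphic near the zero section, by holomorphic dependence of flows on parameters. (At singular points of $X$, first extend the coefficients to a local ambient space.) Its fibre derivative at $0_x$ is $v\mapsto dF_n\bigl(\sum v_i\xi_i(b_n(x))\bigr)$, which is onto. \qed

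\subsection*{Part (a)}
We may assume $X\ne S$. The closure of $X\setminus S$ is a $1$-convex space with nowhere dense exceptional set. Applying (F3) to it gives a proper map $\mu:X^*\to X$ which is biholomorphic over $X\setminus S$.

Apply (b) to $\mu^*Z$ and $L_*$, substitute $v=\sigma^lt$ with $t\in\C^m$, and project to $Z$. This gives a holomorphic map $s^*$ from a neighbourhood of $X^*\times\{0\}$ in $X^*\times\C^m$ to $Z$. It lies over $\mu$, satisfies $s^*(\cdot,0)=a\circ\mu$, and is dominating off $\mu^{-1}(S)$. It remains to descend to $X$.

By Grauert's direct image theorem, the cokernel of
\[
 \cO_{X\times\C^m}\longrightarrow(\mu\times\mathrm{id})_*\cO_{X^*\times\C^m}
\]
is coherent. It is supported in $S\times\C^m$. Choose $g_1,\dots,g_e\in\cO(X)$ with common zero set $S$. By the Nullstellensatz, there is $c$ such that all $g_i^c$ annihilate this cokernel near the compact set $S\times\{0\}$.

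For $\mathbf t=(t^1,\dots,t^e)\in(\C^m)^e$ put $t(x,\mathbf t)=\sum_i g_i(x)^{c+r}t^i$, and define
\[
 s(x,\mathbf t)=
 \begin{cases}
 s^*\bigl(\mu^{-1}(x),t(x,\mathbf t)\bigr),&x\notin S,\\
 a(x),&x\in S.
 \end{cases}
\]
Over $X\setminus S$ this is a dominating spray with core $a$.

Let $x_0\in S$, and take an adapted chart $(x,w)$ at $a(x_0)$. Since $\mu$ is proper, there are a neighbourhood $U$ of $x_0$ and a ball $B\ni0$ such that $s^*$ is defined on $\mu^{-1}(U)\times B$ and maps it into this chart. There $w\circ s^*(y,t)=M(y,t)\,t$, with the holomorphic matrix
\[
 M(y,t)=\int_0^1\partial_t(w\circ s^*)(y,\theta t)\,d\theta .
\]
By the choice of $c$, after shrinking $U$ and $B$, each $(\mu^*g_i)^cM$ is the pull-back of a holomorphic matrix $M_i$ on $U\times B$. Therefore
\[
 w\circ s(x,\mathbf t)=\sum_i g_i(x)^r\,M_i\bigl(x,t(x,\mathbf t)\bigr)\,t^i
\]
near $(x_0,0)$. For $x\notin S$ this holds by construction, and for $x\in S$ both sides vanish. So $s$ is holomorphic near $(x_0,0)$ and agrees with $a$ to order $r$ along $S$. \qed

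\section{Proof of Theorem \ref{E}}

We use the method of gluing sprays \cite[Ch.~5]{F2}, and solve the gluing problem in an ambient Euclidean space.

It suffices to construct, for any compact $K'\subset X$, a homotopy as in the theorem with $a_1$ holomorphic only near $K'$. Indeed, exhaust $X$ by compact $\cO(X)$-convex sets $K_j\subset\operatorname{int}K_{j+1}$, where $K_1$ is a neighbourhood of $K$ near which $a$ is holomorphic. Apply this statement successively to $(K_j,K_{j+1})$, with summable errors in a complete metric on $Z$. The concatenated homotopies converge locally uniformly. Agreement to order $r$ passes to the limit, since coherent ideals are closed under locally uniform convergence.

\smallskip
\emph{Step 1: reduction to boxes.} A \emph{box} is a product of real intervals in $\C^n=\mathbb R^{2n}$. Let $a$ be holomorphic on the open set $U\supset K$. Choose an open analytic polyhedron $Y_1\Subset Y$ containing $p(K\cup K')$, embedded by holomorphic functions as a closed analytic subset of an open box. Choose a compact sub-box containing the image of $p(K\cup K')$ in its interior.

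The part of $Y_1\setminus p(U)$ mapped into this sub-box is compact, and $p(K)$ is $\cO(Y)$-convex. So there are finitely many functions in $\cO(Y)$ of modulus $<1$ on $p(K)$ such that, at each point of that part, one of them has real part $>1$. Append them as coordinates.

We obtain a closed embedding $\iota$ of $Y_1$ in an open box $Q_\infty\subset\C^n$. Write $z=\iota\circ p$ on $p^{-1}(Y_1)$, and $X_R=z^{-1}(R)$. By construction there are compact boxes $Q\subset Q'\subset Q_\infty$ with
\[
 K\subset X_{\operatorname{int}Q},\qquad X_Q\subset U,\qquad K'\subset X_{Q'} .
\]
Moving one face at a time, and permuting and rotating coordinates, we may assume that $Q=Q'\cap\{\operatorname{Re}z_1\le c\}$.

Choose an open box $R\supset Q'$ close to $Q'$ and numbers $c_0<c<c_1$ close to $c$. Put
\[
 A=R\cap\{\operatorname{Re}z_1<c_1\},\qquad B=R\cap\{\operatorname{Re}z_1>c_0\},\qquad C=A\cap B .
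\]
Let $D^\delta$ denote the open box obtained by moving all faces of a box $D$ outwards by $\delta$. For suitable choices and small $\delta>0$, we have $R^{3\delta}\subset Q_\infty$, the section $a$ is holomorphic on the $1$-convex space $X_{A^{3\delta}}$, and $G=X_{B^{3\delta}}$ does not meet $K$. In particular $G$ is Stein, and $z$ embeds it in $B^{3\delta}$.

\smallskip
\emph{Step 2: two sprays.} Let $\B\subset\C^m$ be the unit ball. Theorem~\ref{D}(a) gives, after rescaling $t$, a spray $s:X_{A^{2\delta}}\times3\B\to Z$ with core $a$. It agrees with $a$ to order $r$ along $S$, and $\partial_ts$ is onto at every point of $X_{C^{2\delta}}\times3\B$.

The set $K_0=X_{\overline{C^\delta}}\times\overline\B$ is holomorphically convex in $G\times\C^m$. Take a cut-off function $0\le\chi_0\le1$ with compact support in $X_{C^{2\delta}}\times2\B$, equal to $1$ near $K_0$. Put $s_0(x,t)=s(x,\chi_0(x,t)t)$ there, and $s_0(x,t)=a(x)$ elsewhere on $G\times\C^m$.

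The Oka property gives a homotopy $s_\theta:G\times\C^m\to Z$ over $G$, starting at $s_0$, with $s_1$ holomorphic. Each $s_\theta$ is holomorphic near $K_0$, is as close to $s$ on $K_0$ as we wish, and satisfies $s_\theta(x,0)=a(x)$ for $x\in X'\cap G$.

On the Stein space $X_{C^{2\delta}}\times3\B$, choose a holomorphic complement $N$ of $\ker\partial_ts$ in the trivial bundle of rank $m$. By the inverse function theorem with parameters, $(x,t,v)\mapsto(s(x,t+v),t)$ maps a neighbourhood of the zero section of $N$ biholomorphically onto a neighbourhood of the graph of $s$. Hence
\begin{equation}\label{trans}
 s_\theta(x,t)=s\bigl(x,t+e_\theta(x,t)\bigr)\qquad\text{on }X_{C^\delta}\times\B .
\end{equation}
Here $e_\theta$ is holomorphic, continuous in $\theta$ and uniformly as small as we wish. Also $e_0=0$, and $e_\theta(x,0)=0$ for $x\in X'$.

\smallskip
\emph{Step 3: extension to the ambient space.} Choose $h_1,\dots,h_J\in\cO(R^{3\delta})$ generating the ideal of the analytic set $\iota(p(X')\cap Y_1)$ on $R^{2\delta}$. Let $e\in\cO(X_{C^\delta}\times\B)^m$ vanish on $X'\times\{0\}$. By Cartan's Theorem B, $e$ extends to $C^\delta\times\B$, and the value of the extension at $t=0$ is a combination of the $h_j$. Thus
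\begin{equation}\label{dec}
 e(x,t)=\sum_jh_j(z)d_j(z)+M(z,t)\,t,\qquad z=z(x),
\end{equation}
with holomorphic vectors $d_j$ on $C^\delta$ and a holomorphic matrix $M$ on $C^\delta\times\B$.

The map $(d_j,M)\mapsto e$ is a continuous linear surjection of Fr\'echet spaces. By the Bartle--Graves--Michael theorem \cite[Ch.~II, \S7]{BP}, it has a continuous right inverse sending $0$ to $0$. So the $e_\theta$ have data $d_{j,\theta},M_\theta$ which are continuous in $\theta$ and vanish for $\theta=0$. They are as small as we wish on $\overline C$ and $\overline C\times\frac34\overline\B$, respectively.

\smallskip
\emph{Step 4: gluing.} There are bounded linear operators $\mathcal A:H^\infty(C)\to H^\infty(A)$ and $\mathcal B:H^\infty(C)\to H^\infty(B)$ with $\mathcal Av-\mathcal Bv=v$ on $C$. To see this, take a smooth function $\chi_1$ of $\operatorname{Re}z_1$ equal to $0$ near $(-\infty,c_0]$ and to $1$ near $[c_1,\infty)$. Let $\mathcal Tv$ be the Cauchy transform in $z_1$ of $v\,\partial\chi_1/\partial\bar z_1$, extended by zero. Put $\mathcal Av=\chi_1v-\mathcal Tv$ and $\mathcal Bv=(\chi_1-1)v-\mathcal Tv$.

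For $v=(v_1,\dots,v_J)$ with $v_j\in H^\infty(C)^m$, let
\[
 \alpha_v=\sum h_j\,\mathcal Av_j,\qquad\beta_v=\sum h_j\,\mathcal Bv_j .
\]
Fix a small closed ball about $v=0$ on which $|\alpha_v|,|\beta_v|\le\frac12$. If the data in Step~3 are small enough, the Cauchy estimates show that
\[
 v\longmapsto\bigl(d_{j,\theta}+M_\theta(\cdot,\beta_v)\,\mathcal Bv_j\bigr)_{j}
\]
is a $\frac12$-contraction of this ball for every $\theta$. Its fixed point depends continuously on $\theta$ and is $0$ for $\theta=0$. Let $\alpha_\theta,\beta_\theta$ be the corresponding maps, composed with $z$.

Multiply the fixed point equations by $h_j$ and sum. By \eqref{dec}, $\alpha_\theta-\beta_\theta=e_\theta(\cdot,\beta_\theta)$ on $X_C$. By \eqref{trans}, the formulas
\[
 a_\theta(x)=s(x,\alpha_\theta(x))\ \text{ on }X_A,\qquad
 a_\theta(x)=s_\theta(x,\beta_\theta(x))\ \text{ on }X_B
\]
therefore define a homotopy of sections over $X_R$.

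We have $a_0=a$, and $a_1$ is holomorphic. On $X'$ all $h_j$ vanish, so $a_\theta=a$ there. On $X_A$, each $a_\theta$ is holomorphic and agrees with $a$ to order $r$ along $S$. It is close to $a$ there if the ball was chosen small.

Finally, take a cut-off function $0\le\chi\le1$ with compact support in $X_R$, equal to $1$ near $X_{Q'}$. The homotopy $x\mapsto a_{\theta\chi(x)}(x)$, extended by $a$ outside $X_R$, has all the required properties. \qed

\section{Sharpness}\label{sharp}

\subsection*{The pole set in Theorem \ref{A}}
Let $Z=X\times\C$, $a=0$, and let $E$ be the trivial line bundle. Suppose a metric $e^{-\Phi}$ near $a(S)$ has poles along a nowhere dense analytic set and positive curvature elsewhere. Then $\Phi$ is locally bounded above, so it extends as a psh function. For small $w$, it is constant on each connected component of the compact set $S\times\{w\}$. Thus it is not smooth and strictly psh near any point of that set. The pole set must contain all of $Z_S$ near $a(S)$.

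\subsection*{The fibration in Theorem \ref{A}}
The blow-up of $\C^2$ at $0$ is a locally closed submanifold of $\PP^2\times\PP^1\subset\PP^5$, and its exceptional curve $S$ is a line. A psh function near $S$ in $\PP^5$ is constant on all nearby lines, hence constant near $S$. So Theorem~\ref{A} fails for general embeddings of $1$-convex manifolds.

\subsection*{Domination along $S$}
In Theorem~\ref{D}(a), domination along $S$ is impossible whenever $a^*VT|_S$ is not globally generated. Without a positive line bundle, an everywhere dominating spray need not exist on any vector bundle: see the compact examples in \cite[Theorem~1.2]{KM}, with $Z=X\times X$ and the diagonal section.

\subsection*{The hypersurface in Corollary \ref{C}}
The last example shows that $H$ and $\{g=0\}$ cannot be replaced by $S$, however thin the neighbourhood. It also shows that the sprays of Theorem~\ref{D} cannot in general come from vector fields defined near $a(X\setminus S)$ in $Z$. For related neighbourhoods of rational curves, see \cite{FaL}.

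\begin{prop}
Let $X$ be the blow-up of $\C^2$ at $0$. There are a submersion $Z\to X$ with one-dimensional fibres and a holomorphic section $a$ with the following property. For every connected neighbourhood $U$ of $S$, every vertical holomorphic vector field on a connected neighbourhood of $a(U\setminus S)$ is zero.
\end{prop}

\begin{proof}
Cover $\PP^1$ by the discs $|z|<2$ and $|\zeta|<2$, where $\zeta=1/z$. Glue neighbourhoods of the zero sections of the trivial line bundles over these discs by
\[
 w'=z^{-2}\,w\,e^{w/z}.
\]
Take the first neighbourhood to be $\{|w|<\delta\}$ with $\delta$ small, and choose the second to coincide with its image over $\frac12<|z|<2$. The result is a Hausdorff surface with a submersion to $\PP^1$ and the section $w=w'=0$.

Let $(Z,a)$ be its pull-back under the projection $X\to\PP^1$. The manifold $X$ has charts $(z,y)$ and $(\zeta,y')$ with $y'=yz$, and $S$ is given by $y=0$ and $y'=0$, respectively.

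Expand a vertical field in Taylor series in $w$ and $w'$. The coefficients are holomorphic for $|z|<2$, $0<|y|<\varepsilon$, and likewise in the second chart. So the field is
\[
 \sum c_{ijn}\,z^iy^jw^n\,\partial_w=\sum c'_{ijn}\,\zeta^iy'^jw'^n\,\partial_{w'},
 \qquad i,n\ge0,\ j\in\mathbb Z .
\]
On the overlap put $\xi=w/z$ and $\xi'=zw'$, so that $\xi'=\xi e^\xi$. The identity becomes
\[
 \sum c_{ijn}\,y^jz^{i+n-1}\,\xi^n\partial_\xi
 =\sum c'_{ijn}\,y^jz^{j-i-n+1}\,\xi'^n\partial_{\xi'} .
\]
Compare the coefficients of $y^jz^\alpha$, as formal power series in $\xi$. Since $i\ge0$, only $n\le\alpha+1$ occurs on the left, and only $n\le j-\alpha+1$ on the right. We obtain polynomials $P_1,P_2$ with $P_1(\xi)\partial_\xi=P_2(\xi')\partial_{\xi'}$, that is,
\[
 (1+\xi)e^\xi P_1(\xi)=P_2(\xi e^\xi).
\]
As $\xi$ and $e^\xi$ are algebraically independent, $P_2(\xi')=c\xi'$ and $(1+\xi)P_1(\xi)=c\xi$ for a constant $c$. Setting $\xi=-1$ gives $c=0$, so $P_1=0$. Thus all $c_{ijn}$ vanish, and the field is zero by the identity theorem.
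\end{proof}

\end{document}
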